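\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\ms}{\mathcal}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Twistor spaces with a fundamental pencil]
{A short proof of the Honda--Kreu\ss ler theorem on the
algebraic dimension of twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C28, 32J10}

\begin{abstract}
We give a short proof of the theorem of Honda and Kreu\ss ler that,
for $n>4$, no twistor space over $n\CP^2$ whose fundamental system is
a pencil has algebraic dimension two.
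The proof compares the multiplicities of a single real divisor along
the components of the base curve, using the argument principle.
It needs neither the Zariski decomposition nor the classification of
the base curve.
\end{abstract}
\maketitle

\section{Introduction}

The algebraic dimension $a(Z)$ of a compact complex manifold $Z$ is the
transcendence degree of its field of meromorphic functions.
It lies between zero and $\dim Z$, and manifolds attaining the upper
bound are called Moishezon.
Twistor spaces of self-dual metrics \cite{AHS} on the connected sums
$n\CP^2$ form a class of threefolds in which all four values occur.
For $n=4$ the value two was realised by Campana and Kreu\ss ler
\cite{CK99}.
For each $n>4$ there are examples with algebraic dimension zero, one and
three \cite{DF89,LB91,P92}.

The value two is more delicate when $n>4$.
The anti-canonical bundle of a twistor space has a distinguished square
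root $F=K^{-1/2}$, and $|F|$ is known as the fundamental system.
Examples with $n>4$, $a(Z)=2$ and $\dim|F|=1$ were proposed in
\cite{Fu04}.
Honda and Kreu\ss ler found a gap in that work and proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{HK17}}]\label{thm}
Let $Z$ be a twistor space over $n\CP^2$, where $n>4$.
If $\dim|F|=1$, then $a(Z)\neq2$.
\end{theorem}

Kreu\ss ler \cite{Kr99} had shown that $Z$ is Moishezon when $n>4$ and
$\dim|F|\ge2$.
So for $n>4$ the condition $a(Z)=2$ forces $h^0(F)\le1$.

The proof in \cite{HK17}, which is the only one we know of, depends on a
detailed study of the pluri-anti-canonical systems of the members of
$|F|$. The purpose of this article is to give a simpler one.

The argument runs as follows.
Let $C=\sum C_i$ be the base curve of the pencil.
If $a(Z)=2$, a level set of a meromorphic function together with its
conjugate gives a real divisor $M$, whose restriction to a general member
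$S$ of the pencil has the form
$$
M|_S=R+\sum a_iC_i,\qquad R>0,\quad R\cap C=\emptyset .
$$
Since $R$ misses $C$, the tangent directions of $M$ along $C$ are those of
finitely many fixed members of the pencil.
By continuity and reality, each of these directions occurs with the same
multiplicity along all the $C_i$.
Hence the $a_i$ are equal, and $R$ is numerically a non-zero multiple of
$C$. This is incompatible with $RC=0$, because $C^2=8-2n\ne0$.

Section \ref{s:2} recalls a classical lemma on threefolds, and
Section \ref{s:3} contains the proof of the theorem.
No result of \cite{HK17} is used.
In Section \ref{s:4} we explain which ideas the two proofs share.

As for notation, a bar denotes the image under the real structure
$\sigma$ of a twistor space, and \emph{real} means $\sigma$-invariant.
A \emph{twistor line} is always a fibre of the twistor projection.
Numerical equivalence is written $\equiv$.

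\section{Divisors on a threefold of algebraic dimension two}\label{s:2}

The following fact belongs to the standard theory of algebraic reductions,
cf.\ \cite[\S12]{U75}. We include the usual proof.

\begin{lemma}\label{lem:vert}
Let $W$ be a compact connected complex manifold of dimension three with
$a(W)=2$, and let $\phi:W\to Y$ be a holomorphic map onto a smooth
projective surface.
Then no proper analytic subset of $W$ is mapped onto $Y$.
\end{lemma}

\begin{proof}
Otherwise some irreducible surface $D\subset W$ is mapped onto $Y$.
A general fibre $\Gamma=\phi\inv(y)$ is a smooth, possibly disconnected
curve, on which $D$ cuts a non-zero effective divisor.
Fix an integer $k$ greater than the genera of the components of the smooth
fibres. By Riemann--Roch there is a meromorphic function
$u\in H^0(\Gamma,\ms O(kD)|_\Gamma)$ which is non-constant on some
component of $\Gamma$.

By Grauert's theorems \cite{G60}, the sheaf $\phi_*\ms O(kD)$ is coherent,
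and for general $y$ its stalk at $y$ surjects onto
$H^0(\Gamma,\ms O(kD)|_\Gamma)$.
This sheaf becomes globally generated after twisting by a sufficiently
ample curve $H\subset Y$, which we may take to avoid $y$.
Hence $u$ extends to a meromorphic function
$h\in H^0(W,\ms O(kD+\phi^*H))$.
The map $(\phi,h)$ has rank three at some point of $\Gamma$, and so
$a(W)=3$, a contradiction.
\end{proof}

\section{Multiplicities along the base curve of the fundamental pencil}
\label{s:3}

Let $\pi:Z\to n\CP^2$ be a twistor space.
The real structure $\sigma$ is an anti-holomorphic involution without fixed
points which preserves every twistor line.
It acts on $|F|$, and the real members form a real projective space of
dimension $\dim|F|$.
We use the following standard facts;
see also \cite[\S\S2--3]{Kr98}.

\begin{enumerate}
\item[(A)]
We have $FL=2$ for each twistor line $L$, and $F^3=8-2n$ \cite{Hi81}.
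Since $Z$ is simply connected, $H^1(\ms O_Z)=0$ \cite{LB92}.

\item[(B)]
The class of a real divisor in $H^2(Z,\QQ)$ is a multiple of $c_1(F)$.
Indeed, $\sigma^*$ changes the sign of such a class, and it acts by $+1$
and $-1$ on the two summands of the Leray--Hirsch decomposition
$H^2(Z,\QQ)=\pi^*H^2(n\CP^2,\QQ)\oplus\QQ\,c_1(F)$.

\item[(C)]
An irreducible real member of $|F|$ is a smooth rational surface
\cite{PP94,P86}.
A reducible real member has the form $D+\ol D$, where $D$ and $\ol D$ are
smooth irreducible surfaces whose intersection is one twistor line
\cite{PP94,P92}.
\end{enumerate}

From now on we assume $n>4$ and $\dim|F|=1$.
Choose a real basis $s_0,s_1$ of $H^0(F)$ and put
$S_t=\{s_0+ts_1=0\}$ for $t\in\CP^1$, so that $\ol{S_t}=S_{\bar t}$.
Let $C=\{s_0=s_1=0\}$ be the base scheme, which is real.
The next lemma contains all we need to know about $C$.
It is essentially due to Kreu\ss ler
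\cite[Lemma 3.2, Propositions 3.6 and 3.7]{Kr98}, who attributes the use
of the twistor line through a singular point to Pedersen and Poon.
We derive it directly from (A) and (C).

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item[\em (i)]
Only finitely many $S_t$ are singular, and $C$ is a reduced connected
curve.
\item[\em (ii)]
If $S_t$ is singular at a point $p\in C$, then $S_t$ is real and
$C\cap\Sing S_t=\{p,\ol p\}$. Moreover, $C\setminus\{p,\ol p\}$ is the
union of two connected sets which are exchanged by $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all real members are reducible.
As $\Pic\,Z$ is countable by (A), there are distinct real members $D+\ol D$
and $D'+\ol{D'}$ with $D\sim D'$.
Then $D+\ol D$ and $D'+\ol D$ span the pencil.
So $\ol D$ is a component of $D'+\ol{D'}$, and the two real members
coincide, which is absurd.

Thus by (C) some real member $S$ is a smooth rational surface.
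By the proper mapping theorem the parameters of the singular members form
an analytic subset of $\CP^1$, which is therefore finite.
By adjunction $C$ is an anti-canonical divisor on $S$.
It is connected because $H^1(\ms O_S(-C))=H^1(K_S)=0$.
Further, $h^0(\ms O_S(C))=h^0(F)-1=1$ because $H^1(\ms O_Z)=0$.
A twistor line $L\subset S$ has $K_SL=-2$ and $L^2=0$, so it moves in a
pencil by Riemann--Roch. Hence $C$ contains no twistor line.

Now let $S_t$ be singular at $p\in C$, and let $L$ be the twistor line
through $p$ and $\ol p$.
Then $L\subset S_t$, for otherwise $S_tL\ge3$.
Since $L\not\subset C$, no other member contains $L$, so $S_t$ is real.
By (C) we have $S_t=D+\ol D$ and $\Sing S_t=D\cap\ol D=L$.
As $SL=2$, the surface $S$ meets $L$ only at $p$ and $\ol p$, and does so
transversally.
Therefore the curve $G=S\cap D$ is smooth at these two points, and
$$
C=G\cup\ol G,\qquad G\cap\ol G=C\cap L=\{p,\ol p\}.
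$$
Suppose that $G$ is a disjoint union of non-empty curves $G_1$ and $G_2$.
Since $C$ is connected, each of them contains one of the points
$p,\ol p$. But then $C$ is the disjoint union of $G_1\cup\ol G_2$ and
$\ol G_1\cup G_2$, a contradiction.
So $G$ is connected, and it stays connected when the smooth points
$p,\ol p$ are removed. This proves (ii).

It follows that at all but finitely many points of $C$ every member is
smooth. At such a point $ds_0$ and $ds_1$ are linearly independent.
Hence the divisor $C\subset S$ is reduced.
\end{proof}

The blow-up of $Z$ along $C$ is the irreducible hypersurface
$$
\hat Z=\{(z,t)\in Z\times\CP^1 : z\in S_t\},
$$
with projections $\mu:\hat Z\to Z$ and $f:\hat Z\to\CP^1$, and with real
structure $(z,t)\mapsto(\ol z,\bar t\,)$.
We identify $f\inv(t)$ with $S_t$.
The exceptional divisor is $E=C\times\CP^1$, and $E|_{S_t}=C$.
Its components are $E_i=C_i\times\CP^1$, where the $C_i$ are the components
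of $C$. For $p\in C$ we put $\ell_p=\{p\}\times\CP^1$.
From the equation $s_0+ts_1=0$ we see that $\hat Z$ is smooth at $(z,t)$
unless $z\in C\cap\Sing S_t$.
Divisors on $\hat Z$ will only be considered on its smooth locus.

The following proposition is the main step.

\begin{proposition}\label{prop:key}
Let $X\subset\hat Z$ be an irreducible surface with $f(X)=\CP^1$.
Then $X$ meets $C\times\{t\}$ for every $t\in\CP^1$.
\end{proposition}

\begin{proof}
Suppose not. Then the analytic set $f(X\cap E)$ is finite, and in
particular $X\not\subset E$.
So $\hat M=X+\ol X$ is the strict transform of a real divisor $M$ on $Z$,
and the set $\Lambda=f(\hat M\cap E)$ is finite. Write
\begin{equation}\label{eq:pull}
\mu^*M=\hat M+\sum a_iE_i .
\end{equation}
We first show that all the $a_i$ are equal.

For $t\in\CP^1$ and $p\in C\setminus\Sing S_t$, let $\nu_t(p)$ be the local
intersection number of $\hat M$ and $\ell_p$ at the smooth point $(p,t)$ of
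$\hat Z$.
The function $\nu_t$ is locally constant, even at singular points of $C$.
To see this, take a local equation $h$ of $\hat M$ near $(p,t)$, and a
small closed disc $\Delta$ centred at $t$ with
$\Delta\cap\Lambda\subset\{t\}$.
For $q\in C$ near $p$, the function $h(q,\cdot)$ has no zero in
$\Delta\setminus\{t\}$. Hence
$$
\nu_t(q)=\frac1{2\pi\sqrt{-1}}\int_{\partial\Delta}d\log h(q,\cdot),
$$
and this integer depends continuously on $q$.

In fact $\nu_t$ is constant.
If $S_t$ is smooth along $C$, this holds because $C$ is connected.
Otherwise $t$ is real by Lemma \ref{lem:base} (ii), so the reality of
$\hat M$ gives $\nu_t(\ol p)=\nu_t(p)$.
Thus $\nu_t$ takes the same value on the two connected sets of that lemma.

Over a general point $p$ of $C_i$, the map $\mu$ is the blow-up of a smooth
curve. So $\ell_p$ lies in the smooth locus of $\hat Z$, satisfies
$E_i\ell_p=-1$, and misses the other $E_j$.
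Intersecting \eqref{eq:pull} with $\ell_p$ gives
\begin{equation}\label{eq:sum}
a_i=\hat M\ell_p=\sum_{t\in\Lambda}\nu_t .
\end{equation}
The right-hand side does not depend on $i$. We denote it by $a$.

Now take a smooth real member $S_t$ with $t\notin\Lambda$, and put
$R=\hat M|_{S_t}$.
This effective divisor is disjoint from $C$, and it is non-zero because
$f(X)=\CP^1$.
By (B) we have $M|_{S_t}\equiv mC$ for some $m\in\QQ$.
Restricting \eqref{eq:pull} to $S_t$ yields $R\equiv(m-a)C$.
Since $C^2=F^3$ on $S_t$, we obtain
$$
0=RC=(m-a)(8-2n).
$$
As $n>4$, we get $m=a$ and hence $R\equiv0$.
This is impossible for a non-zero effective divisor on the projective
surface $S_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that $a(Z)=2$, and choose a meromorphic function $g$ on $\hat Z$
which is algebraically independent of $f$.
Resolving the singularities of $\hat Z$ and the indeterminacy of $g$, we
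obtain a bimeromorphic morphism $\rho:W\to\hat Z$ from a compact manifold,
and a surjective holomorphic map
$$
\phi=(f\circ\rho,\,g\circ\rho):W\longrightarrow\CP^1\times\CP^1 .
$$
Let $A\subset W$ be the union of $\rho\inv(E)$ and the exceptional set of
$\rho$.
By Lemma \ref{lem:vert} there is a point $(t,c)\notin\phi(A)$.
Some irreducible component $X'$ of the surface $\{g\circ\rho=c\}$ is mapped
onto $\CP^1\times\{c\}$, and so is not contained in $A$.
Hence $X=\rho(X')$ is an irreducible surface with $f(X)=\CP^1$.
A point of $X\cap(C\times\{t\})$ would be the image of a point of
$A\cap\phi\inv(t,c)$, and this set is empty.
This contradicts Proposition \ref{prop:key}.
\end{proof}

The other form of the main result of \cite{HK17}, Theorem 3.6 there,
follows at once. It involves the anti-Kodaira dimension
$\kappa\inv(S)=\kappa(S,K_S\inv)$.

\begin{corollary}
If $n>4$, $\dim|F|=1$, and $\kappa\inv(S)=1$ for some smooth $S\in|F|$,
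then $a(Z)=1$.
\end{corollary}

\begin{proof}
Restriction to $S$ gives $h^0(kF)\le h^0((k-1)F)+h^0(K_S^{-k})$ for $k>0$,
so $\kappa(Z,F)\le2$. The pencil gives $\kappa(Z,F)\ge1$.
By a theorem of Poon \cite{P88} we have $a(Z)=\kappa(Z,F)$, and
Theorem \ref{thm} excludes the value two.
\end{proof}

\section{Comparison with the proof in the paper \cite{HK17}}\label{s:4}

The original proof can be divided into three parts.
\begin{enumerate}
\item[1.]
The problem is reduced to the case where $C$ is a cycle of rational curves.
The nef part $P$ of its Zariski decomposition is then analysed by induction
over blow-ups, starting from a model provided by Sakai's theory.
This leads to a torsion criterion in $\Pic^0(C)$ for $\kappa\inv(S)=1$, and
to a description of the fixed parts of several linear systems on $S$.
\item[2.]
The divisor $P$ is extended to a small resolution of $\hat Z$.
Intersection numbers on a reducible fibre give a vanishing theorem on $E$
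for a family of line bundles.
\item[3.]
Two cases are distinguished, according to whether the torsion order varies
in the pencil. If it does not, fixed components are removed inductively
from multiples of $F$.
\end{enumerate}

We have kept from \cite{HK17} the fibration $\hat Z\to\CP^1$.
We have also kept the observation, made in the proof of
\cite[Proposition 3.10]{HK17}, that the relevant divisors meet $E$ only
within finitely many fibres, so that the reducible members of the pencil
decide the matter.
The new ingredient is to count these intersections for a real divisor,
which gives \eqref{eq:sum}.
Together with Lemma \ref{lem:vert}, this count replaces all three parts.

Reality is essential for the count.
If $D+\ol D$ is a reducible real member, the strict transform of $D$ meets
$E$ within a single fibre. Yet $D$ has multiplicity one along one half of
$C$ and zero along the other.
Adding the conjugate divisor cancels exactly this kind of jump, and for
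this reason no calculation at the singular points of $\hat Z$ is needed.

\end{document}
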